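\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ga}{\gamma}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{The $h$-adic image of Integral TQFT for a one-holed torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the finite groups which occur in the $h$-adic expansion of the Integral $SO(3)$-TQFT representations of the mapping class group of a one-holed torus, for every prime $p$, every boundary color and every order of truncation. Gilmer and Masbaum had identified the truncation of order zero. The answer is expressed in terms of the ring generated by the curve operators. The main step is a formula for the leading term of the representation on the congruence subgroup $\Gamma(p)$. This term is an Eisenstein cocycle, and none of its components vanishes, even when $p$ is irregular. As an application, a pseudo-Anosov mapping class of trace $\pm\tau$ has infinite order for all primes $p>\tau^3$ and all colors other than the two extreme ones, and we compute its order in every truncation.
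\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $p\geq 5$ be a prime and $\zeta_p$ a primitive $p$-th root of unity. Integral TQFT \cite{GM1} provides a representation $\rho_p$ of a central extension of the mapping class group of a surface on a free $\BZ[\zeta_p]$-module. Put $h=1-\zeta_p$. The reductions $\rho_{p,N}$ of $\rho_p$ modulo $h^{N+1}$ have finite image, and together they form the $h$-adic expansion of $\rho_p$.

For a one-holed torus with boundary color $2c$, the module has rank $n=d-c$, where $d=(p-1)/2$. In this case Gilmer and Masbaum \cite{GM2} found explicit matrices for $\rho_p$ and used them to identify the first term of the expansion: $\rho_{p,0}$ is the representation of $SL(2,\BF_p)$ on homogeneous polynomials of degree $n-1$. The purpose of the present paper is to identify the image of $\rho_{p,N}$ for every $N$.

Two colors are exceptional. If $c=d-1$ the module has rank one, and if $c=0$ the representation $\rho_p$ itself factors, up to scalars, through $SL(2,\BF_p)$ (see \cite[Section~1]{GM2}). We treat all the remaining colors $1\leq c\leq d-2$. After multiplying the Dehn twists by a power of $\zeta_p$, we may regard $\rho_p$ as a representation $\rho$ of $SL(2,\BZ)$ with determinant one.

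Let $V$ be the $h$-adic completion of the TQFT module, and let $\La\subset\End(V)$ be the $\BZ_p[\zeta_p]$-algebra generated by the curve operators. We will give an explicit basis of $\La$. Our main result (Theorem~\ref{main}) says that the closure of the image of the principal congruence subgroup is
\[
\overline{\rho(\Gamma(p))}=SU(V)\cap(1+h\La)~.
\]
Equivalently, the closure of the whole image consists of all special unitary transformations which, modulo $h^2\La$, move the curve operators as some mapping class does.

The finite groups can be read off from this (Theorem~\ref{finite}). Let $G_N$ be the image of $\rho_{p,N}$, and let $W_j$ be the space of homogeneous polynomials of degree $2j$ in two variables over $\BF_p$. For $N\geq1$, the kernel of $G_N\to G_{N-1}$ is the direct sum of the $W_j$ with $1\leq j<\min(n,N)$ and $j\not\equiv N\pmod 2$. Thus
\[
|G_N|=|G_0|\cdot p^{e(N)},\qquad e(N)=\sum_{j=1}^{\min(n,N)-1}(2j+1)\left\lfloor\frac{N+1-j}{2}\right\rfloor .
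\]
In particular, $\rho_{p,1}$ still factors through $SL(2,\BF_p)$, while for $N\geq2$ the kernel of $\rho_{p,N}$ is not a congruence subgroup.

The proof filters $\End(V)$ by the lattices $h^k\La$ instead of the usual $h^k\End(V)$. For this filtration the whole image is controlled by the leading term of $\rho$ on $\Gamma(p)$. We show in Section~\ref{sec.lead} that this term is $c(c+1)/2$ times the Eisenstein cocycle built from $\coth X\coth Y$. The coefficients of this cocycle are products of Bernoulli numbers, so one might expect the image to shrink at irregular primes. We show in Section~\ref{sec.eis} that it does not.

The same formula gives the orders of individual elements (Theorem~\ref{amu}). If $\varphi$ is pseudo-Anosov with trace $\pm\tau$ and $p>\tau^3$, then for every $1\leq c\leq d-2$ the order of $\rho_{p,N}(\varphi)$ is $p^{\lceil (N-1)/(p-1)\rceil}$ times the order of $\rho_{p,0}(\varphi)$. Hence $\rho_p(\varphi)$ has infinite order. At prime levels, this is the statement of the Andersen--Masbaum--Ueno conjecture \cite{AMU} for all non-exceptional colors at once, with an explicit bound.

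Let us compare these results with earlier ones. The representation $\rho_{p,0}$ was analyzed in higher genus in \cite{GM3}. Infiniteness of the image of $\rho_p$, conjectured in \cite{GM2}, was studied by Korinman \cite{K} using the signature of the Hermitian form; it is also a consequence of our formula for $|G_N|$. Detcherry, Godfard and Santharoubane \cite{DGS} prove density in the projective unitary group in genus at least three and in many cases of lower genus. In genus at least three they also determine the closure of the image away from $p$, and they point out that the situation at $p$ is different. Our theorem settles the prime $p$ for the one-holed torus. We do not treat other primes or higher genus.

That pseudo-Anosov classes of the one-holed torus have infinite order for large $p$ was shown by Masbaum for $n=2$ (see \cite[Section~1]{GM2}) and by Santharoubane \cite{Sa} for each fixed $n$. These results do not cover a fixed color $c$, for which $n$ grows with $p$. The idea of detecting infinite order by a congruence modulo $h^2$ is used by Detcherry \cite{D} for the derived subgroup of the Johnson kernel, a group which is trivial for the one-holed torus.

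\section{The ring of curve operators}\label{sec.order}

From now on $p\geq7$ and $1\leq c\leq d-2$, so that $2\leq n\leq d-1$. We write $q=\zeta_p$, $s=q^{d+1}$ and $\pi=s-s^{-1}$. Thus $s^2=q$, and $s=-A$ in the notation of \cite{GM2}. The ring $\CO=\BZ_p[\zeta_p]$ is a discrete valuation ring with $\pi\CO=h\CO$ and $p\CO=\pi^{p-1}\CO$. Conjugation sends $\pi$ to $-\pi$. Let $V$ be the lattice $\mathcal S_p^+(\mathcal T_c)$ of \cite{GM2} tensored with $\CO$, and put $E=\End_\CO(V)$.

Let $X$ and $Y$ be the homology classes of the meridian and the longitude. We view a vector $v\in\BZ^2$ as a linear form in $X,Y$. A matrix $\ga=(g_{ij})$ acts on functions of $X,Y$ by $\ga X=g_{11}X+g_{21}Y$ and $\ga Y=g_{12}X+g_{22}Y$. For $2j<p$, the $SL(2,\BF_p)$-modules $W_j$ are irreducible and pairwise non-isomorphic. Put
\[
T=\begin{bmatrix}1&1\\0&1\end{bmatrix},\qquad T^*=\begin{bmatrix}1&0\\-1&1\end{bmatrix}.
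\]

We use the following facts from \cite[Sections 2, 4 and 5]{GM2}.
\begin{enumerate}
\item[(i)] The twists about the meridian and the longitude act by $t,t^*\in E$ with $tt^*t=t^*tt^*$ and $t^p=1$, and $(tt^*t)^4$ is a power of $q$.
\item[(ii)] With $T\mapsto t$ and $T^*\mapsto t^*$, the space $V/\pi V$ is isomorphic to the representation of $SL(2,\BF_p)$ on homogeneous polynomials of degree $n-1$.
\item[(iii)] If $z$ is the curve operator of the longitude, then $h^{-1}(z+2)\in E$. The images of a suitable vector under the powers $0,\dots,n-1$ of this operator form a basis of $V$.
\end{enumerate}
Since $p\nmid n$, there is a unique power $q^a$ with $\det(q^at)=1$. By (i), the formulas $\rho(T)=q^at$ and $\rho(T^*)=q^at^*$ define a representation $\rho:SL(2,\BZ)\to SL(V)$. We write $\rho_{p,N}$ for its reduction modulo $\pi^{N+1}$.

A primitive vector $v$ determines a simple closed curve on the one-holed torus. Let $y_v=y_{-v}$ be \emph{minus} the corresponding curve operator. Then
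\begin{equation}\label{skein}
\rho(\ga)y_v\rho(\ga)^{-1}=y_{\ga v},\qquad y_vy_w=s\,y_{v+w}+s^{-1}y_{v-w}\quad\text{if }\det(v,w)=1.
\end{equation}
(The opposite orientation convention replaces $s$ by $s^{-1}$ throughout, and changes nothing below.) By (iii) and \eqref{skein}, the operators
\[
u_v=\pi^{-1}(y_v-2)
\]
lie in $E$. Let $g\mapsto g^\dagger$ be the adjoint for the non-degenerate Hermitian form of the TQFT \cite{BHMV}. The $y_v$ are self-adjoint, and $\rho$ takes values in the group $SU(V)$ of all $g\in GL(V)$ with $g^\dagger g=1$ and $\det g=1$.

The relations \eqref{skein} come from the Kauffman bracket skein algebra of the one-holed torus. We recall its structure from \cite{BP}. It is generated over $\BZ[s^{\pm1}]$, with $s$ an indeterminate, by $y_X,y_Y,y_{X+Y}$. Let $\CK$ be its reduction modulo $p$. Then $C=\CK/(s-1)$ is the polynomial ring $\BF_p[y_X,y_Y,y_{X+Y}]$. If $\delta$ is the boundary curve, then $\partial=\delta+s^2+s^{-2}$ is central, $\CK/(\partial)$ is the skein algebra of the closed torus, and
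\begin{equation}\label{cubic}
\partial=4-y_X^2-y_Y^2-y_{X+Y}^2+y_Xy_Yy_{X+Y}\quad\text{in }C.
\end{equation}
On $V$, the curve $\delta$ acts by $-q^{2c+1}-q^{-2c-1}$. Hence $\partial$ acts by the scalar
\begin{equation}\label{boundary}
-(q^{c+1}-q^{-c-1})(q^c-q^{-c})\equiv-4c(c+1)\pi^2\pmod{\pi^3}.
\end{equation}
We denote by $\fm$ the ideal of $\CK$, or of $C$, generated by $s-1$ and the $y_v-2$.

\begin{de}
Let $\La\subset E$ be the $\CO$-algebra generated by the $y_v$. Let
\[
P=W_0\oplus W_1\oplus\dots\oplus W_{n-1}
\]
be the ring of even polynomials in $X,Y$ over $\BF_p$ modulo terms of degree $\geq 2n$, with the Poisson bracket $\{f,g\}=f_Xg_Y-f_Yg_X$. Put $P_+=W_1\oplus\dots\oplus W_{n-1}$.
\end{de}

Since $2n<p$, the series $\cosh v$ makes sense in $P$. Put $u_{j,i}=(u_{iX+Y})^j$ for $0\leq j\leq n-1$ and $0\leq i\leq2j$.

\begin{thm}\label{order}
\textup{(a)} The $u_{j,i}$ form an $\CO$-basis of $E$. We have $\End(V/\pi V)\cong W_0\oplus\dots\oplus W_{n-1}$, and for fixed $j$ the $u_{j,i}$ reduce to a basis of $W_j$.

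\textup{(b)} The $\pi^ju_{j,i}$ form an $\CO$-basis of $\La$. There is an $SL(2,\BZ)$-equivariant surjective ring homomorphism $\sigma:\La\to P$ with kernel $\pi\La$ and $\sigma(y_v)=2\cosh v$.

\textup{(c)} For $\la,\la'\in\La$ we have $[\la,\la']\in\pi\La$ and $\sigma(\pi^{-1}[\la,\la'])=\{\sigma(\la),\sigma(\la')\}$.
\end{thm}

We call $\sigma(\la)$ the \emph{symbol} of $\la$. Since the elements $\pi^ju_{j,i}$ are self-adjoint, and lie in $\pi E$ for $j\geq1$, the theorem implies
\begin{equation}\label{symbols}
\pi^{n-1}E\subset\La,\qquad\sigma(\la^\dagger)=\sigma(\la),\qquad \tr\la\in\pi\CO\iff\sigma(\la)\in P_+.
\end{equation}

\begin{proof}
(a) The decomposition of $\End(V/\pi V)$ follows from (ii) and the Clebsch--Gordan formula, which is valid because $2n-2<p$. Since $s+s^{-1}\equiv2\pmod{\pi^2}$, relation \eqref{skein} gives
\[
u_{v+w}+u_{v-w}\equiv2u_v+2u_w\pmod{\pi E}.
\]
So the reductions $\bar u_v$ span a submodule of dimension at most three. By (iii) it does not consist of scalars, hence it is $W_1$.

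The element $\bar u_Y$ is fixed by $T^*$, so it is a lowest weight vector of $W_1$. For $j\leq n-1$ its $j$-th power is non-zero by (iii), is fixed by $T^*$, and has weight $-2j$ for the diagonal subgroup. These weights are distinct modulo $p-1$. Therefore $\bar u_Y^j$ is a non-zero multiple of $Y^{2j}\in W_j$. Its conjugates by $T^i$, $0\leq i\leq2j$, correspond to the $(iX+Y)^{2j}$, which form a basis of $W_j$. Nakayama's lemma completes the proof of (a).

(b) By (a), $\pi^{n-1}E\subset\La$, so $\La$ has rank $n^2$. A product of $n$ factors $y_v-2$ lies in $\pi^nE\subset\pi\La$. In view of \eqref{boundary}, the ring $\La/\pi\La$ is thus a quotient of $C/((\partial)+\fm^n)$. By \eqref{cubic} we have $\partial\in\fm^2\setminus\fm^3$, so this last ring has dimension $\binom{n+2}3-\binom n3=n^2$. It is therefore equal to $\La/\pi\La$.

The assignment $y_v\mapsto2\cosh v$ defines an equivariant homomorphism $C\to P$ which kills $\partial$ and $\fm^n$. It sends $(y_{iX+Y}-2)^j$ to $(iX+Y)^{2j}$ plus terms of higher degree, and these elements form a basis of $P$. As $\dim P=n^2$, we get $\La/\pi\La\cong P$, and the $\pi^ju_{j,i}$ form a basis of $\La$.

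(c) The ring $P$ is commutative, so $[\la,\la']\in\pi\La$. Both sides of the formula are derivations in each variable. It is therefore enough to take $\la=y_v$ and $\la'=y_w$ with $\det(v,w)=1$. Then $\pi^{-1}[y_v,y_w]=y_{v+w}-y_{v-w}$, whose symbol is $4\sinh v\sinh w=\{2\cosh v,2\cosh w\}$.
\end{proof}

The next lemma recovers an operator from its action on $\La$.

\begin{lem}\label{rigid}
Let $g\in GL(V)$ satisfy $gy_vg^{-1}\equiv y_v\pmod{\pi^2\La}$ for $v=X,Y$. Then $g\in\CO+\pi\La$.
\end{lem}

\begin{proof}
We may assume that $g$ is not a scalar. Write $g=g_0+\pi^k\la$ with $g_0=n^{-1}\tr g$, $k\in\BZ$ and $\la\in\La\setminus\pi\La$. Then $\tr\la=0$, so $\sigma(\la)$ is a non-zero element of $P_+$.

Suppose $k\leq0$. Then $g\in\pi^k\La$, and $\pi^k[\la,y_v]=[g,y_v]\in\pi^2\La g\subset\pi^{k+2}\La$. By Theorem~\ref{order}(c), $\{\sigma(\la),2\cosh v\}=0$. The lowest homogeneous part $f$ of $\sigma(\la)$ then satisfies $\{f,X^2\}=\{f,Y^2\}=0$, so $f_X=f_Y=0$. Since $0<\deg f<p$, Euler's identity gives $f=0$, a contradiction.
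\end{proof}

\section{The Eisenstein cocycle over $\BF_p$}\label{sec.eis}

We first recall a classical cocycle (see \cite{So}, and \cite{Z} for its relation with the periods of Eisenstein series). For $j\geq1$, let $\phi_j(X,Y)$ be the homogeneous part of degree $2j$ of $\coth X\coth Y$. In terms of Bernoulli numbers,
\[
\phi_j(X,Y)=2^{2j+2}\sum_{\substack{k+l=2j+2\\ k,l\geq0\text{ even}}}\frac{B_kB_l}{k!\,l!}X^{k-1}Y^{l-1}.
\]

The Farey graph has the primitive vectors $\pm v$ as vertices, with an edge from $v$ to $w$ when $\det(v,w)=\pm1$. The function $\det(v,w)\coth v\coth w$ is a well-defined antisymmetric function on oriented edges. Its sum around any triangle is $\pm1$, because
\begin{equation}\label{coth}
\coth(v+w)(\coth v+\coth w)=1+\coth v\coth w.
\end{equation}
Filling in the triangles gives a simply connected complex. So if $X=v_0,v_1,\dots,v_k=v$ is a path, the sum
\[
\eta_j(v)=\sum_{i=1}^k\det(v_{i-1},v_i)\,\phi_j(v_{i-1},v_i)
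\]
depends only on $\pm v$. Put $\theta_j(\ga)=\eta_j(\ga X)$. Concatenating paths, we find
\[
\theta_j(\ga\ga')=\theta_j(\ga)+\ga\theta_j(\ga').
\]
For $j\leq d-2$, the coefficients of $\phi_j$ are $p$-integral. Since primitive linear forms are non-zero modulo $p$, we may then reduce $\theta_j$ to a cocycle with values in $\BF_p(X,Y)$.

\begin{thm}\label{nonvan}
For $1\leq j\leq d-2$, there is $\ga\in\Gamma(p)$ with $\theta_j(\ga)\not\equiv0\pmod p$.
\end{thm}

The arithmetic content of the theorem is the following lemma, which we prove at the end of the section. It is obvious if $p\nmid B_{2j+2}$.

\begin{lem}\label{bern}
For $1\leq j\leq d-2$, we have $\phi_j\not\equiv0\pmod p$.
\end{lem}

\begin{rem}
Lemma~\ref{bern} is closely related to Harder's theorem on the denominator of the Eisenstein class, for which see Bekki and Sakamoto \cite{BS}. Their proof uses Carlitz's bound on the index of irregularity \cite{C}. We give a direct argument, whose last step is Carlitz's idea of estimating a determinant.
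\end{rem}

\begin{proof}[Proof of Theorem~\ref{nonvan}]
We work over $\BF_p$. The polynomial $\Delta=X(Y^p-X^{p-1}Y)$ is invariant under $SL(2,\BF_p)$, and is the product of the $p+1$ linear forms up to scalars. So $\theta_j$ takes values in the $SL(2,\BF_p)$-module $M$ of quotients $F/\Delta$, with $F$ a homogeneous polynomial of degree $2j+p+1$.

Suppose that $\theta_j$ vanishes on $\Gamma(p)$. Then it is a cocycle of $SL(2,\BF_p)$. It vanishes on the Sylow $p$-subgroup generated by $T$, since $TX=X$. Hence it is a coboundary: $\theta_j(\ga)=\ga f-f$ with $f\in M$ and $Tf=f$. The ring of $T$-invariant polynomials is generated by $X$ and $Y^p-X^{p-1}Y$. As $2j+p+1<2p$, there are $a,b\in\BF_p$ with
\[
f=bX^{2j}-a\frac{X^{2j+p}}{Y^p-X^{p-1}Y}=bX^{2j}+a\sum_{r\in\BF_p}\frac{X^{2j+1}}{Y-rX}.
\]
Taking for $\ga$ the matrix with $\ga X=Y$ and $\ga Y=-X$, we get
\[
\phi_j(X,Y)=f(Y,-X)-f(X,Y).
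\]
For $r\neq0$, the residue of the right hand side at $Y=rX$ is $a(r^{2j+2}-1)X^{2j+1}$, while the left hand side has no pole there. Since $2j+2<p-1$, this forces $a=0$. Thus $\phi_j=b(Y^{2j}-X^{2j})$. But $\phi_j$ is odd in $X$, so it vanishes, contrary to Lemma~\ref{bern}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{bern}]
Suppose that $\phi_j\equiv0\pmod p$. Write $((x))=x-\lfloor x\rfloor-\frac12$. For a positive integer $a$ prime to $p$, define an odd function on $\BF_p^\times$ by
\[
f_a(r)=a\left(\!\left(\frac rp\right)\!\right)-\left(\!\left(\frac{ar}p\right)\!\right)=\left\lceil\frac{ar}p\right\rceil-\frac{a+1}2\qquad(1\leq r\leq p-1).
\]
On the $d$-dimensional space of odd functions $\BF_p^\times\to\BF_p$, consider the non-degenerate symmetric form
\[
\langle f,f'\rangle=\sum_{r=1}^{p-1}f(r)f'(r)\,r^{2j}.
\]

We first show that $\langle f_a,f_a\rangle=0$. Put $w=aX+pY$. Let $\Sigma$ be the sum of $e^v$ over the lattice points $v$ of the cone spanned by $X$ and $w$, where the origin has weight $\frac14$ and the other boundary points have weight $\frac12$. For a cone spanned by a basis $v,v'$ of $\BZ^2$, the analogous sum is $g(v,v')=\frac14\coth(v/2)\coth(v'/2)$. Subdividing into such cones, we see that $\Sigma$ is a constant plus a sum of terms $g(v,v')$. On the other hand, sorting the lattice points by their class modulo $\BZ X+\BZ w$ gives
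\[
\Sigma=g(X,w)+\sum_{r=1}^{p-1}\frac{e^{\lceil ar/p\rceil X+rY}}{(1-e^X)(1-e^w)}.
\]
By our assumption, the part of degree $2j$ of every $g(v,v')$ with $v,v'$ primitive vanishes modulo $p$. The same is therefore true of the sum over $r$. Multiply this sum by $Xw$, and use $w\equiv aX\pmod p$. We find that the part of degree $2j+2$ of
\[
\sum_{r=1}^{p-1}e^{f_a(r)X+rY}\,\frac{X/2}{\sinh(X/2)}\,\frac{aX/2}{\sinh(aX/2)}
\]
vanishes modulo $p$. (All coefficients involved are $p$-integral, since $2j+2\leq p-3$.) Its coefficient of $X^2Y^{2j}$ is
\[
\frac1{(2j)!}\sum_{r=1}^{p-1}r^{2j}\left(\frac{f_a(r)^2}2-\frac{1+a^2}{24}\right).
\]
Since $\sum_rr^{2j}\equiv0\pmod p$, we obtain $\langle f_a,f_a\rangle=0$.

Next, we have $f_{ab}(r)-af_b(r)=f_a(br)$. Pairing each side with itself gives $\langle f_{ab},f_b\rangle=0$. The reduction of $f_a$ modulo $p$ depends only on $a$ modulo $p^2$, so any two of these functions are orthogonal. They therefore span a space of dimension at most $d/2$ over $\BF_p$.

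Finally, the functions $\epsilon_a=2(f_{a+1}-f_a)$, $1\leq a\leq p-2$, take only the values $\pm1$. Since $f_1=0$ and $f_{p-1}(r)=p((r/p))$, their span over $\BQ$ contains all the functions $((ar/p))$. These span all odd functions, because $\sum_r\chi(r)((r/p))\neq0$ for every odd character $\chi$, by Dirichlet's theorem $L(1,\bar\chi)\neq0$. So we can choose $d$ of the $\epsilon_a$ whose values at $r=1,\dots,d$ form a matrix with non-zero determinant $D$. Hadamard's inequality gives $|D|\leq d^{d/2}$. But the matrix has rank at most $d/2$ modulo $p$, so $|D|\geq p^{d/2}$. This is a contradiction.
\end{proof}

\section{The leading term on $\Gamma(p)$}\label{sec.lead}

We can now relate the two preceding sections.

\begin{thm}\label{lead}
For $\ga\in\Gamma(p)$ we have $\rho(\ga)=1+\pi\la$, where $\la\in\La$ and
\[
\sigma(\la)=\frac{c(c+1)}2\sum_{j=1}^{n-1}\theta_j(\ga).
\]
\end{thm}

In particular, $\theta_j(\ga)$ is a polynomial modulo $p$ for these $\ga$ and $j$. To prove the theorem, we compute the action of $\ga$ on $\La/\pi^3\La$. The first lemma says that $\Gamma(p)$ acts trivially, to high order, on the skein algebra of the closed torus.

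\begin{lem}\label{closed}
Let $\ga\in\Gamma(p)$ and let $v$ be primitive. Then in $\CK$ we have
\[
y_{\ga v}-y_v=\mu+\partial\nu\qquad\text{with }\mu\in\fm^{d+1},\ \nu\in\CK.
\]
\end{lem}

\begin{proof}
Let $\CA$ be the $\BF_p[s^{\pm1}]$-algebra with basis $x_w$ ($w\in\BZ^2$) and product $x_wx_{w'}=s^{\det(w,w')}x_{w+w'}$. Let $\CA^\pm$ be the eigenspaces of the automorphism $x_w\mapsto x_{-w}$. By the product-to-sum formula of Frohman and Gelca \cite{FG}, there is an isomorphism $\CK/(\partial)\cong\CA^+$ sending $y_v$ to $x_v+x_{-v}$. (To pass from their parameter $A$ to $s=-A$, multiply $x_{kX+lY}$ by $(-1)^{k+l+kl}$.)

Let $J$ be the kernel of the homomorphism $\CA\to\BF_p$ which sends $s$ and all $x_w$ to $1$. Then $J=\fm_0\oplus\CA^-$, where $\fm_0$ is the image of $\fm$. We have $\CA^-\CA^-\subset\fm_0$. Since $\CA$ is commutative modulo $s-1\in\fm_0$, we also have $\CA^-\fm_0\subset\fm_0\CA^-$. Now $J^p\cap\CA^+$ is spanned by products of $k$ factors from $\fm_0$ and $2l$ factors from $\CA^-$, with $k+2l=p$. Such a product lies in $\fm_0^{k+l}$, and $k+l\geq d+1$. Hence $J^p\cap\CA^+\subset\fm_0^{d+1}$.

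Write $\ga v=v+pw$. Then $x_{\ga v}=s^{-p\det(v,w)}x_vx_w^p$. In characteristic $p$, both $s^p-1=(s-1)^p$ and $x_w^p-1=(x_w-1)^p$ lie in $J^p$. So $x_{\ga v}\equiv x_v\pmod{J^p}$, and likewise for $-v$. Thus the image of $y_{\ga v}-y_v$ lies in $J^p\cap\CA^+$, which proves the lemma.
\end{proof}

By \eqref{boundary}, $\partial$ acts by a multiple of $\pi^2$, so we only need to know $\nu$ at $s=1$. This is a commutative problem. We solve it by expanding the Fenchel--Nielsen parametrization of the character variety to first order in $\partial$.

Let $\CF$ be the field of formal sums $\sum_{i\geq i_0}f_i$, where $f_i\in\BF_p(X,Y)$ is homogeneous of degree $i$. We write $O(k)$ for a sum with $i_0\geq k$. Let $\exp_p(X)=\sum_{i<p}X^i/i!$, and put
\[
e_{kX+lY}=\exp_p(X)^k\exp_p(Y)^l.
\]
Then $e_ve_w=e_{v+w}$ and $e_v=\exp_p(v)+O(p)$. Define
\[
\{f,g\}'=\frac{\exp_p(X)\exp_p(Y)}{\exp_p'(X)\exp_p'(Y)}\,(f_Xg_Y-f_Yg_X).
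\]
The prefactor is $1+O(p-1)$, and it is chosen so that $\{e_v,e_w\}'=\det(v,w)e_{v+w}$. For primitive $v$, let
\[
\chi_v=e_v+e_{-v},\qquad\kappa_v=\frac{e_v+e_{-v}}{e_v-e_{-v}}.
\]
The $\kappa_v$ satisfy the analogue of \eqref{coth}. Hence there are elements $H_v\in\CF$, well defined up to additive constants, such that $H_X=0$ and
\[
H_w-H_v=\det(v,w)\kappa_v\kappa_w+\text{constant}
\]
along every edge of the Farey graph.

The product $\kappa_v\kappa_w$ agrees with $\coth v\coth w$ in all degrees less than $p-3$. Consequently $H_v=O(-2)$, and the part of degree $2j$ of $H_v$ is $\eta_j(v)$ for $1\leq j\leq d-2$. It also follows that, modulo $O(p-3)$, the product $\kappa_v\kappa_w$ depends only on $v$ and $w$ modulo $p$. Comparing a path from $X$ to $v$ with its image under $\ga$, we get
\begin{equation}\label{Hdiff}
H_{\ga v}-H_v=H_{\ga X}+\text{constant}+O(p-3)\qquad(\ga\in\Gamma(p)).
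\end{equation}

\begin{lem}\label{FN}
There is a ring homomorphism $\Theta:C\to\CF[\ve]/(\ve^2)$ with
\[
\Theta(y_v)=\chi_v+\ve\{H_v,\chi_v\}'\quad\text{for all primitive }v,\qquad\Theta(\partial)=-8\ve.
\]
\end{lem}

\begin{proof}
Put $\Theta_v=\chi_v+\ve\{H_v,\chi_v\}'$, and define $\Theta$ by $y_v\mapsto\Theta_v$ on the three generators. By induction over the Farey triangles, the first formula follows once we know that $\Theta_v\Theta_w=\Theta_{w+v}+\Theta_{w-v}$ whenever $\det(v,w)=\pm1$.

The map $f\mapsto f-\ve\{H_v,f\}'$ is a ring automorphism of $\CF[\ve]/(\ve^2)$. It sends $\Theta_v$ to $\chi_v$. For $w'\in\{w,w+v,w-v\}$, it sends $\Theta_{w'}$ to
\[
\chi_{w'}+\ve\{\det(v,w')\kappa_v\kappa_{w'},\chi_{w'}\}'=\bigl(1+\ve(1-\kappa_v^2)\bigr)\chi_{w'}.
\]
Here we used $\{\kappa_v,\chi_{w'}\}'=\det(v,w')(1-\kappa_v^2)(e_{w'}-e_{-w'})$. So the required identity follows from $\chi_v\chi_w=\chi_{w+v}+\chi_{w-v}$.

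For $v=X$, the same calculation gives $\Theta_X=\chi_X$, $\Theta_Y=b\chi_Y$ and $\Theta_{X+Y}=b\chi_{X+Y}$, with $b=1+4\ve/(4-\chi_X^2)$. Since $\chi_Y^2+\chi_{X+Y}^2-\chi_X\chi_Y\chi_{X+Y}=4-\chi_X^2$, equation \eqref{cubic} gives $\Theta(\partial)=(4-\chi_X^2)(1-b^2)=-8\ve$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lead}]
Let $v$ be primitive, and take $\mu,\nu$ as in Lemma~\ref{closed}. We use the same letters for their images in $C$.

Write $\Theta=\Theta_0+\ve\Theta_1$, so that $\Theta_1$ is a derivation along $\Theta_0$. Checking on generators, we see that $\Theta_0(\fm)$ consists of terms $O(2)$, and $\Theta_1(C)$ of terms $O(-2)$. As $\mu\in\fm^{d+1}$, it follows that
\[
\chi_{\ga v}-\chi_v=\Theta_0(\mu)=O(p+1),\qquad\Theta_1(\mu)=O(p-3).
\]
Apply $\Theta_1$ to the identity of Lemma~\ref{closed}. Using \eqref{Hdiff} and $\chi_v=2+O(2)$, we obtain
\begin{align*}
-8\,\Theta_0(\nu)&=\{H_{\ga v}-H_v,\chi_v\}'+\{H_{\ga v},\chi_{\ga v}-\chi_v\}'-\Theta_1(\mu)\\
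&=\{H_{\ga X},\chi_v\}'+O(p-3).
\end{align*}
Note that $p-3\geq2n$, and that $\Theta_0(\nu)$ modulo $O(2n)$ is the symbol of the image of $\nu$ in $\La/\pi\La$.

Now map the identity of Lemma~\ref{closed} to $\La/\pi^3\La$, which is possible since $p\in\pi^3\CO$. The ideal $\fm^{d+1}$ maps to zero, because
\[
\pi^{d+1}E\subset\pi^{d+2-n}\La=\pi^{c+2}\La\subset\pi^3\La.
\]
Put $g=\rho(\ga)$. By \eqref{skein} and \eqref{boundary}, we find that $gy_vg^{-1}-y_v=\pi^2\nu_v$, where $\nu_v\in\La$ and
\begin{equation}\label{nuv}
\sigma(\nu_v)=\frac{c(c+1)}2\{H_{\ga X},\chi_v\}'+O(2n).
\end{equation}
Lemma~\ref{rigid} shows that $g\in\CO+\pi\La$. By (ii), $g\equiv1\pmod{\pi E}$. Hence $g=1+\pi\la$ with $\la\in\La$. Since $\det g=1$, we have $\sigma(\la)\in P_+$ by \eqref{symbols}.

From $\pi[\la,y_v]=\pi^2\nu_vg$ we get $\{\sigma(\la),2\cosh v\}=\sigma(\nu_v)$ in $P$. View $\sigma(\la)$ as a polynomial of degree at most $2n-2$, and put
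\[
F=\sigma(\la)-\frac{c(c+1)}2H_{\ga X}\in\CF.
\]
By \eqref{nuv}, $\{F,\chi_v\}'=O(2n)$. Taking $v=X$ and $v=Y$, we see that $F_Y$ and $F_X$ are $O(2n-1)$. By Euler's identity, the part of degree $2j$ of $F$ vanishes for $1\leq j\leq n-1$. This is the assertion of the theorem.
\end{proof}

\section{The image of $\rho_{p,N}$}\label{sec.image}

For $k\geq1$, let $U^k$ be the group $SU(V)\cap(1+\pi^k\La)$. The main result of the paper is the following.

\begin{thm}\label{main}
Let $p\geq7$ be prime and $1\leq c\leq d-2$. The closure of $\rho(\Gamma(p))$ in $GL(V)$ is $U^1$. The closure of $\rho(SL(2,\BZ))$ is the group of all $g\in SU(V)$ for which there exists $\ga\in SL(2,\BZ)$ with
\[
gy_vg^{-1}\equiv y_{\ga v}\pmod{\pi^2\La}\qquad\text{for }v=X,Y.
\]
\end{thm}

Recall that $G_N$ is the image of $\rho_{p,N}$. By (ii), $G_0$ is $SL(2,\BF_p)$ if $n$ is even and $PSL(2,\BF_p)$ if $n$ is odd. For $N\geq1$, we identify the kernel $K_N$ of $G_N\to G_{N-1}$ with a submodule of $\End(V/\pi V)$ by sending $1+\pi^NB$ to $B$.

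\begin{thm}\label{finite}
For all $N\geq1$,
\[
K_N=\bigoplus_{\substack{1\leq j<\min(n,N)\\ j\not\equiv N\ (\mathrm{mod}\ 2)}}W_j.
\]
Moreover, the closure of the image of $\rho$ contains every $g\in SU(V)$ with $g\equiv1\pmod{\pi^{n-1}E}$.
\end{thm}

Adding up the dimensions gives the formula for $|G_N|$ stated in the introduction. For example, if $n\geq4$, then $e(N)=0,3,8,18$ for $N=1,2,3,4$.

\begin{cor}
The kernel of $\rho_{p,N}$ is a congruence subgroup of $SL(2,\BZ)$ if and only if $N\leq1$.
\end{cor}

\begin{proof}
The kernel is normal and contains $T^p$. By Wohlfahrt's theorem \cite{W}, it is a congruence subgroup if and only if it contains $\Gamma(p)$. Now use $K_1=0$ and $K_2=W_1$.
\end{proof}

Before giving the proofs, we note that
\begin{equation}\label{minus}
\rho(-I)=(-1)^{n-1}.
\end{equation}
Indeed, $\rho(-I)$ commutes with the $u_v$, which generate $E$. So it is a scalar of square one, and (ii) gives the sign.

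\begin{proof}[Proof of Theorem~\ref{main}]
The map $\sigma_k(1+\pi^k\la)=\sigma(\la)$ is a homomorphism from $U^k$ to the additive group $P$, with kernel $U^{k+1}$. By \eqref{symbols} and the condition on the determinant, it takes values in $P_+$. If $k$ is even, unitarity gives $\sigma(\la)+\sigma(\la^\dagger)=0$, so $\sigma_k=0$ and $U^k=U^{k+1}$.

Put $\Gamma=\rho(\Gamma(p))$. By Theorem~\ref{lead}, $\Gamma\subset U^1$. We claim that $\sigma_k(\Gamma\cap U^k)=P_+$ for all odd $k$.

For $k=1$, the image is an $SL(2,\BF_p)$-submodule of $P_+$. Since $p\nmid c(c+1)$ and $n-1\leq d-2$, Theorems~\ref{lead} and~\ref{nonvan} show that its projection to each $W_j$ is non-zero. The $W_j$ are irreducible and pairwise non-isomorphic, so the image is $P_+$.

For the inductive step, let $g=1+\pi\la$ and $g'=1+\pi^k\la'$ be in $\Gamma$. Then
\[
gg'g^{-1}g'^{-1}=1+\pi^{k+1}[\la,\la']\,g^{-1}g'^{-1}.
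\]
By Theorem~\ref{order}(c), this element lies in $U^{k+2}$, and its image under $\sigma_{k+2}$ is $\{\sigma(\la),\sigma(\la')\}$. The brackets $\{W_1,W_j\}$ span a non-zero submodule of $W_j$, hence all of $W_j$. This proves the claim.

It follows that $\Gamma$ surjects onto $U^1/U^k$ for every $k$. As $U^1$ is closed, it is the closure of $\Gamma$.

The closure of the whole image is therefore $\rho(SL(2,\BZ))\,U^1$. Its elements satisfy the stated congruence, since $U^1$ acts trivially on $\La/\pi^2\La$ by conjugation. Conversely, let $g$ satisfy the congruence. Replacing $g$ by $\rho(\ga)^{-1}g$, we may assume that $\ga=I$. By Lemma~\ref{rigid}, $g\in g_0+\pi\La$ with $g_0\in\CO$. Since $g\in SU(V)$, we have $g_0^2\equiv g_0^n\equiv1\pmod\pi$. So either $g\in U^1$, or $n$ is even and $-g\in U^1$. By \eqref{minus}, $g$ lies in the closure in both cases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{finite}]
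By (ii) and \eqref{minus}, the elements of the image of $\rho$ which are trivial modulo $\pi$ are those of $\rho(\Gamma(p))$. So by Theorem~\ref{main}, $K_N$ consists of the reductions of the $B\in E$ with $1+\pi^NB\in U^1$.

The Cayley transform $g=(1+\la)(1-\la)^{-1}$ is a bijection from the skew-adjoint elements $\la\in\pi E$ to the unitary elements $g\in1+\pi E$. We have $g-1=2\la(1-\la)^{-1}$, and $g\in1+\pi\La$ if and only if $\la\in\pi\La$.

Write $\la=\sum a_{j,i}u_{j,i}$. Since $u_{j,i}^\dagger=(-1)^ju_{j,i}$, the element $\la$ is skew-adjoint if and only if each $\pi^{-j-1}a_{j,i}$ is fixed by conjugation. The valuation of a non-zero $a_{j,i}$ is then congruent to $j+1$ modulo $2$, and is subject to no other condition. By Theorem~\ref{order}(b), $\la\in\pi\La$ if and only if all these valuations are at least $j+1$. Hence the reductions of the $B\in E$ for which $1+\pi^NB$ is unitary and lies in $1+\pi\La$ form the sum of the $W_j$ with $0\leq j<\min(n,N)$ and $j\not\equiv N\pmod2$.

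It remains to impose the condition on the determinant. It forces $\tr B\in\pi\CO$, which excludes $W_0$. Conversely, if $\tr B\in\pi\CO$, then $\det(1+\pi^NB)$ has a unique $n$-th root in $1+\pi^{N+1}\CO$, and this root has norm one. Dividing by it gives an element of $U^1$ with the same leading term. This proves the formula for $K_N$.

Finally, if $\la\in\pi^{n-1}E$ is skew-adjoint, the valuation of $a_{j,i}$ is at least $n-1\geq j$. By parity it is at least $j+1$. So $\la\in\pi\La$, which gives the last statement.
\end{proof}

\section{Orders of pseudo-Anosov mapping classes}\label{sec.amu}

Let $L=(T^*)^{-1}$, so that $LX=X+Y$ and $LY=Y$. A pseudo-Anosov mapping class corresponds to a matrix $\varphi\in SL(2,\BZ)$ with $\tau=|\tr\varphi|\geq3$. Such a matrix is conjugate to $\pm\psi$, where $\psi$ is a positive word in $T$ and $L$ containing both letters.

\begin{de}
Let $Z(\varphi)$ be the sum, over the $k$ cyclic rotations $(g_{ij})$ of the word $\psi$ of length $k$, of the numbers
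\[
\begin{cases}
2g_{12}+g_{11}-g_{22}&\text{if the rotation begins with }T,\\
2g_{12}+2g_{21}+g_{22}-g_{11}&\text{if the rotation begins with }L.
\end{cases}
\]
\end{de}

\begin{thm}\label{amu}
We have $0<Z(\varphi)<\tau^3$. Let $p\geq7$ be a prime not dividing $(\tau^2-4)Z(\varphi)$, for instance any prime $p>\tau^3$, and let $1\leq c\leq d-2$. If $r_0$ is the order of $\rho_{p,0}(\varphi)$, then for every $N\geq0$ the order of $\rho_{p,N}(\varphi)$ is
\[
r_0\,p^{\lceil(N-1)/(p-1)\rceil}.
\]
In particular, $\rho(\varphi)$ has infinite order, even modulo scalars.
\end{thm}

\begin{rem}
For the monodromy $TL$ of the figure-eight knot, $\tau^2-4=5$ and $Z=3+5=8$. So the theorem applies for every $p\geq7$. The range of colors in the theorem cannot be enlarged, as the image is finite for $c=0$ and for $c=d-1$.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{amu}]
All entries of a rotation of $\psi$ are positive. If it begins with $T$ then $g_{12}\geq g_{22}$, and if it begins with $L$ then $g_{21}\geq g_{11}$. So every term of $Z(\varphi)$ is positive. Since
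\[
g_{12}+g_{21}\leq g_{12}g_{21}+1=g_{11}g_{22}\leq\tau^2/4,
\]
every term is at most $\tau^2$. Some rotation has the form $T\omega L$, and its trace is at least one more than the sum of the entries of $\omega$. That sum is at least $k$, because $\omega$ has length $k-2$. Hence $k<\tau$ and $Z(\varphi)<\tau^3$.

Next we express $Z(\varphi)$ in terms of $\theta_1$. We have
\[
\phi_1(X,Y)=\frac{XY}9-\frac1{45}\left(\frac{X^3}Y+\frac{Y^3}X\right).
\]
Put $f=\frac13(XY-Y^3/X)$, and consider the cocycle $\vartheta(\ga)=15\theta_1(\ga)+\ga f-f$. From $\theta_1(T)=0$ and $\theta_1(L)=\phi_1(X,X+Y)$ we compute
\[
\vartheta(T)=-XY-Y^2,\qquad\vartheta(L)=X^2+XY-Y^2.
\]
So $\vartheta$ takes values in integral quadratic forms. It satisfies $\vartheta(-\ga)=\vartheta(\ga)$, and $\vartheta\equiv15\theta_1\pmod p$ on $\Gamma(p)$.

For $\ga=(g_{ij})$, define a linear form on quadratic forms by
\[
\ell_\ga(vw)=\det(v,\ga w)+\det(w,\ga v).
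\]
Thus $\ell_\ga(X^2)=2g_{21}$, $\ell_\ga(XY)=g_{22}-g_{11}$ and $\ell_\ga(Y^2)=-2g_{12}$. We have $\ell_\ga(\omega F)=\ell_{\omega^{-1}\ga\omega}(F)$ for all $\omega\in SL(2,\BZ)$. Expanding $\vartheta(\psi)$ letter by letter with the cocycle relation, we obtain
\[
\ell_\psi(\vartheta(\psi))=Z(\varphi),\qquad\text{and hence}\qquad\ell_\psi(\vartheta(\psi^r))=rZ(\varphi)\quad(r\geq1).
\]

We may assume that $\varphi=\pm\psi$. Let $r$ be the order of $\varphi$ in $SL(2,\BF_p)$. It is prime to $p$, since $p\nmid\tau^2-4$. As $p\nmid Z(\varphi)$, it follows that $\theta_1(\varphi^r)\not\equiv0\pmod p$. By Theorem~\ref{lead}, $\rho(\varphi^r)=1+\pi\la$, where $\sigma(\la)\in P_+$ has a non-zero component in $W_1$. By Theorem~\ref{order}(b), this means that $\rho(\varphi^r)$ is trivial modulo $\pi^2E$ but not modulo $\pi^3E$. Since $r/r_0$ is $1$ or $2$ and $K_1=0$, the same is true of $g=\rho(\varphi)^{r_0}$.

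If $m\geq2$ and $B\in E\setminus\pi E$, then
\[
(1+\pi^mB)^p\equiv1+p\pi^mB\pmod{\pi^{m+p}E}.
\]
By induction, $g^{p^i}$ is trivial modulo $\pi^{2+i(p-1)}E$ and modulo no higher power of $\pi$. So the order of $g$ modulo $\pi^{N+1}$ is $p^{\lceil(N-1)/(p-1)\rceil}$, as claimed. The last assertion follows because $SL(V)$ contains only finitely many scalars.
\end{proof}

\end{document}
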